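\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }

\newcommand{\pplus}{\mathbin{\tilde{+}}}
\def\Rep{{\rm Rep}}\def\Hom{{\rm Hom}}\def\Ext{{\rm Ext}}\def\GL{{\rm GL}}
\def\Hcal{{\mathcal H}}\def\Wcal{{\mathcal W}}\def\Face{{\mathcal F}}
\def\PP{{\mathbb P}}\def\NN{{\mathbb N}}\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}\def\CC{{\mathbb C}}
\def\eps{\varepsilon}\def\ub{\underline{\beta}}\def\ue{\underline{\varepsilon}}
\def\into{\hookrightarrow}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
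\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\begin{document}
\title{Faces of quiver cones and Jordan--H\"older series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Derksen--Weyman classification of the faces of the cone of
weights of quiver semi-invariants, in Ressayre's formulation by well covering decompositions.
The main tools are unique factorization of polynomials and the Jordan--H\"older theorem.
We also show that the injectivity claimed in that formulation fails unless one keeps a sign
condition of Derksen and Weyman.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\CC$. Fix a quiver $Q$ with vertex set $Q_0$ and no oriented cycle, and a
nonzero dimension vector $\beta$. The weights of the semi-invariant polynomials on the space of
$\beta$-dimensional representations generate a polyhedral cone $\Sigma(Q,\beta)$ in $\QQ^{Q_0}$.
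Horn's cones are the best known examples \cite{DW00}. Derksen and Weyman classified the faces of
$\Sigma(Q,\beta)$ in \cite[Theorem~5.1]{DW11}. Ressayre \cite[Theorem~3]{Res09} restated their
result using a map $\Theta$, which sends a well covering decomposition of $\beta$ into $s$ rational
Schur roots to a face of codimension $s$. This note proves the theorem in that form.

One point of the statement has to be corrected. In \cite{Res09}, which we quote in its arXiv version,
$\Theta$ is claimed to be injective on all such decompositions, taken up to order. This is false already for
the quiver $1\to2$ and $\beta=(1,2)$; see Paragraph~\ref{par:example}. The missing hypothesis is a sign
condition on the Euler form, which belongs to the definition of a quiver Schur sequence in \cite{DW11}.
Our Theorem~\ref{th:main} gives the bijection under this condition, and all the other assertions of
\cite[Theorem~3]{Res09} without it.

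\medskip
The proof in \cite{DW11} refines Schur sequences to exceptional sequences, and it relies on
perpendicular categories and on the generalized Fulton conjecture. The argument in \cite{Res09}
rests on the theory of GIT-cones of \cite{Res10}, on theorems of Kempf and Luna, and on results of
Kac and Schofield about general representations. We use none of these. We quote King's criterion, the
formula for the Euler form, Zariski's main theorem and Rosenlicht's theorem on rational invariants.

In Section~\ref{sec:wc}, we write equivariant rational maps in lowest terms, and deduce that $\Theta$ is
well defined. In Section~\ref{sec:faces}, we read the inverse of $\Theta$ from the Jordan--H\"older
factors of a general semistable representation. Injectivity then comes from inverting a triangular matrix.

\medskip
Several ideas are borrowed. The incidence variety and its dimension count go back to Schofield
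\cite{Sch92}. Lemma~\ref{lem:extend} is an affine form of Ressayre's method for extending invariant sections
(\cite{Res10} and \cite[Theorem~1]{Res09}). Stable decompositions, the fact that their terms can be
ordered as in Proposition~\ref{prop:exist}, and their use to label faces are due to Derksen and
Weyman \cite{DW11}; see \cite{Shm07} for an interpretation by local quivers and \cite{Fei19} for the
link between Schur sequences and Newton polytopes. The symmetry used in Lemma~\ref{lem:private} also
underlies the product formula for semi-invariants in \cite[Section~3]{DW11}. To our knowledge, the new
points are the proof of linear independence, the ordering by last occurrence, and the proof of uniqueness.

\section{Well covering decompositions and semi-invariants}
\label{sec:wc}

\subsection{Definitions}

\para
Let $V=(V(x))_{x\in Q_0}$ be a family of vector spaces of dimension vector $\beta$. The group
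$G=\GL(\beta)=\prod_x\GL(V(x))$ acts on
$$
X=\Rep(Q,\beta)=\bigoplus_{a:x\to y}\Hom(V(x),V(y)),
$$
where $a$ runs over the arrows. Every character of $G$ has the form
$\chi_\sigma(g)=\prod_x\det g(x)^{\sigma(x)}$ with $\sigma\in\Gamma=\ZZ^{Q_0}$.
For $\sigma\in\Gamma_\QQ=\QQ^{Q_0}$ and a dimension vector $\alpha$, put
$\sigma(\alpha)=\sum_x\sigma(x)\alpha(x)$ and $\Hcal(\alpha)=\{\sigma:\sigma(\alpha)=0\}$.
Codimensions of faces are taken in $\Gamma_\QQ$.

A nonzero rational function $f$ on $X$ has {\it weight} $\sigma\in\Gamma$ if
$f(gR)=\chi_\sigma(g)^{-1}f(R)$. If $f$ is also a polynomial, it is a {\it semi-invariant}.
The weights of the semi-invariants form a monoid, and $\Sigma(Q,\beta)\subset\Gamma_\QQ$ is the cone
that it generates. The opposite sign convention replaces the cone by its negative and does not affect
the theorem.

\begin{defin}
A dimension vector $\alpha\neq0$ is a {\it rational Schur root} if $\Sigma(Q,\alpha)$ spans
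$\Hcal(\alpha)$.
\end{defin}

\para
A representation $R$ is {\it $\sigma$-semistable} if $\sigma(\dim R)=0$ and $\sigma(\dim A)\leq0$ for
every subrepresentation $A$. It is {\it $\sigma$-stable} if moreover $R\neq0$ and the inequality is
strict for $A\neq0,R$. The $\sigma$-semistable representations form an abelian category, closed under
extensions. In this category, the subobjects of $R$ are the subrepresentations $A$ with
$\sigma(\dim A)=0$, and the simple objects are the $\sigma$-stable ones. The Jordan--H\"older factors of $R$ in
it are called its {\it stable factors}. We will use four classical results.

\begin{itemize}
\item {\it King's criterion} \cite{Kin94}. A point $\sigma\in\Gamma_\QQ$ lies in $\Sigma(Q,\beta)$ if and only if
some representation of dimension $\beta$ is $\sigma$-semistable.
\item {\it The Euler form} \cite{Rin76}. The form
$\langle\alpha,\gamma\rangle=\sum_x\alpha(x)\gamma(x)-\sum_{a:x\to y}\alpha(x)\gamma(y)$ satisfies
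\begin{equation}\label{eq:euler}
\langle\dim S,\dim T\rangle=\dim\Hom(S,T)-\dim\Ext^1(S,T).
\end{equation}
\item {\it Zariski's main theorem} \cite[III.9]{Mum99}. For a proper birational morphism from an
irreducible variety to a smooth one, the points with finite fiber form an open set, over which
the morphism is an isomorphism.
\item {\it Rosenlicht's theorem} \cite{Ros56}. If an algebraic group acts on an irreducible variety with no
dense orbit, there is a nonconstant invariant rational function.
\end{itemize}

\subsection{Dominant decompositions}

\para
An {\it ordered decomposition} of $\beta$ is a sequence $\ub=(\beta_1,\dots,\beta_s)$ of nonzero dimension
vectors with sum $\beta$, also written $\beta_1\pplus\cdots\pplus\beta_s$. A {\it flag of type $\ub$} in
$R\in X$ is a chain of subrepresentations $0=U_0\subset\cdots\subset U_s=R$ with
$\dim U_i/U_{i-1}=\beta_i$. Let $Z$ be the variety of pairs $(R,U_\bullet)$, and let
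$$
\eta:Z\longrightarrow X
$$
be the projection. It is $G$-equivariant and proper.

Choose a splitting $V=V_1\oplus\cdots\oplus V_s$ with $\dim V_i=\beta_i$. Let $P\subset G$ and
$C^+\subset X$ consist of the elements preserving the {\it standard flag}
$(V_1\oplus\cdots\oplus V_i)_i$, and let $C=\prod_i\Rep(Q,\beta_i)\subset C^+$ be the space of block diagonal
representations. Then $Z=G\times_PC^+$ is a vector bundle over $G/P$, so it is irreducible. Subtracting the
codimension of $C^+$ from the dimension of $G/P$ gives
\begin{equation}\label{eq:dim}
\dim Z-\dim X=\sum_{i<j}\langle\beta_i,\beta_j\rangle.
\end{equation}

\begin{defin}
The decomposition $\ub$ is {\it dominant} if $\eta$ is dominant, or equivalently surjective. It is
{\it well covering} if $\eta$ is an isomorphism over some open set that meets $C$.
\end{defin}

In \cite{Res09}, $X$ and $C$ are replaced by their projective completions. This gives the same notions,
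since $X$ and $C$ are dense open subsets of these completions.

\para
Write $\alpha\into\beta$ if every representation of dimension $\beta$ has a subrepresentation of
dimension $\alpha$. By properness of $\eta$, having a subrepresentation of a given dimension is a closed
condition. Hence $\sigma$-stability is an open condition, and the dimension vectors of the
subrepresentations of a general $R\in X$ are exactly the $\alpha\into\beta$. King's criterion now reads
\begin{equation}\label{eq:cone}
\Sigma(Q,\beta)=\{\sigma\in\Hcal(\beta)\ :\ \sigma(\alpha)\leq0\ \mbox{ for all }\alpha\into\beta\}.
\end{equation}
For an ordered decomposition $\ub$, put
$$
\Face(\ub)=\Hcal(\beta_1)\cap\cdots\cap\Hcal(\beta_s)\cap\Sigma(Q,\beta).
$$

\begin{lemma}\label{lem:face}
If $\ub$ is dominant, then $\Face(\ub)$ is a face of $\Sigma(Q,\beta)$, and it is contained in every
$\Sigma(Q,\beta_i)$.
\end{lemma}

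\begin{proof}
We have $\beta_1+\cdots+\beta_i\into\beta$ for all $i$. So $\Face(\ub)$ is obtained by turning some
inequalities of (\ref{eq:cone}) into equalities. For $\sigma\in\Face(\ub)$, take a flag of type $\ub$ in a
$\sigma$-semistable representation. Its successive quotients are $\sigma$-semistable, so
$\sigma\in\Sigma(Q,\beta_i)$.
\end{proof}

\subsection{Well covering decompositions}

\para
We first record what unique factorization says about equivariant maps.

\begin{lemma}\label{lem:lift}
Let $W$ be a finite dimensional $G$-module, let $O\subset X$ be a nonempty $G$-stable open set, and let
$\varphi:O\to\PP(W)$ be an equivariant morphism. Then $\varphi$ is induced by a polynomial map
$\pi:X\to W$ with no zero on $O$, and $\pi(gR)=\chi(g)\,g\pi(R)$ for some character $\chi$ of $G$.
\end{lemma}

\begin{proof}
Write $\varphi=[\pi_0:\cdots:\pi_m]$ with polynomials having no common factor. Given $R\in O$, there is an
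index $k$ such that all the $\pi_j/\pi_k$ are regular at $R$. An irreducible factor of $\pi_k$ vanishing at $R$
would divide every $\pi_j$. Hence $\pi_k(R)\neq0$. The map $\pi=(\pi_0,\dots,\pi_m)$ is determined by
$\varphi$ up to a scalar, so $R\mapsto g^{-1}\pi(gR)$ is a multiple $\chi(g)\pi$ of it. This defines the
character.
\end{proof}

\para
In this paragraph, $\ub$ is well covering. Let $\Omega$ be the largest open set over which $\eta$ is an
isomorphism. It is $G$-stable and meets $C$. For $R\in C\cap\Omega$, the standard flag is the only flag of
type $\ub$.

\begin{lemma}\label{lem:extend}
Let $\sigma\in\Gamma$ and, for each $i$, let $f_i$ be a rational function of weight $\sigma$ on
$\Rep(Q,\beta_i)$. There are semi-invariants $p$ and $q$ on $X$, not identically zero on $C$, such that
$$
(p/q)(R_1\oplus\cdots\oplus R_s)=f_1(R_1)\cdots f_s(R_s)
$$
as rational functions on $C$. They have weights $\sigma+\tau$ and $\tau$, both lying in $\Face(\ub)$.
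\end{lemma}

\begin{proof}
For $R\in C^+$ with diagonal blocks $R_i$, put $f(R)=\prod_if_i(R_i)$. Then
$f(uR)=\chi_\sigma(u)^{-1}f(R)$ for $u\in P$. So $[g:R]\mapsto\chi_\sigma(g)^{-1}f(R)$ is a well defined rational
function on $Z=G\times_PC^+$. Through $\eta$, it becomes a rational function $h$ of weight $\sigma$ on $X$.
Since $\Omega$ meets $C$, the function $h$ is regular and equal to $f$ at a general point of $C$.

Apply Lemma~\ref{lem:lift} to $[h:1]$ on the domain of $h$, with $G$ acting on $\CC^2$ by
$(\chi_\sigma^{-1},1)$. We get $h=p/q$, where $p$ and $q$ are semi-invariants of weights $\sigma+\tau$ and $\tau$
for some $\tau$, and both are nonzero at a general point of $C$. The element of $G$ acting by $t$ on $V_i$
and trivially on the other summands fixes $C$ pointwise. Hence both weights vanish on $\beta_i$.
\end{proof}

\begin{prop}\label{prop:wc}
Let $\beta=\beta_1\pplus\cdots\pplus\beta_s$ be well covering. Then:
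\begin{enumerate}
\item $\langle\beta_i,\beta_j\rangle=0$ for $i<j$;
\item $\beta_1,\dots,\beta_s$ are linearly independent;
\item if the $\beta_i$ are rational Schur roots, the face $\Face(\ub)$ has codimension $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $R=R_1\oplus\cdots\oplus R_s$ in $C\cap\Omega$.

1. A nonzero morphism $\phi:R_i\to R_j$ with $i<j$ would give an automorphism $1+\phi$ of $R$ moving its
unique flag. So $\langle\beta_i,\beta_j\rangle\leq0$ by (\ref{eq:euler}). By (\ref{eq:dim}), these numbers add
up to zero.

2. Suppose that $\sum_ic_i\beta_i=0$ with $c_i\in\ZZ$. Let $\lambda(t)\in G$ act by $t^{c_i}$ on $V_i$. It fixes
$R$. It has determinant $1$ at each vertex, so every character of $G$ is trivial on it.
Fix an index $k$ and a vertex $x$, and put $d=\sum_{i\leq k}\beta_i(x)$. Each point of $\Omega$ has a unique
flag $U_\bullet$, and the line $\bigwedge^dU_k(x)$ defines an equivariant morphism
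$\Omega\to\PP(\bigwedge^dV(x))$. Its lift $\pi$ from Lemma~\ref{lem:lift} satisfies
$$
0\neq\pi(R)=\pi(\lambda(t)R)=\lambda(t)\pi(R)=t^{\sum_{i\leq k}c_i\beta_i(x)}\,\pi(R).
$$
Thus $\sum_{i\leq k}c_i\beta_i=0$ for every $k$, and all the $c_i$ vanish.

3. Let $\sigma\in\bigcap_i\Hcal(\beta_i)$. For each $i$, it is a difference of two points of
$\Sigma(Q,\beta_i)$. So, after multiplication by a positive integer, $\sigma$ is the weight of a rational
function on each $\Rep(Q,\beta_i)$. By Lemma~\ref{lem:extend}, it is a difference of two points of
$\Face(\ub)$. Hence $\Face(\ub)$ spans $\bigcap_i\Hcal(\beta_i)$, which has codimension $s$ by the second assertion.
\end{proof}

\section{Application to the faces of $\Sigma(Q,\beta)$}
\label{sec:faces}

In the next two subsections, we fix a face $\Face$ of $\Sigma(Q,\beta)$ and a point $\sigma$ of its relative
interior. The words stable and semistable refer to $\sigma$.

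\subsection{Stable decompositions}

\begin{defin}
A {\it stable decomposition} of a dimension vector is a dominant ordered decomposition in which each term is the
dimension vector of some stable representation.
\end{defin}

\para\label{par:stable}
Every $\alpha\neq0$ with $\sigma\in\Sigma(Q,\alpha)$ has a stable decomposition. Indeed, a general
representation $R$ of dimension $\alpha$ is semistable. Take a stable subrepresentation $S$ and put
$\eps_1=\dim S$. Then $\eps_1\into\alpha$, and $\sigma\in\Sigma(Q,\alpha-\eps_1)$ because $R/S$ is semistable.
Repeating this with $\alpha-\eps_1$, we get $\alpha=\eps_1\pplus\cdots\pplus\eps_N$ with
\begin{equation}\label{eq:tail}
\eps_\nu\into\eps_\nu+\cdots+\eps_N\qquad\mbox{for all }\nu.
\end{equation}
These relations imply that the decomposition is dominant.

\begin{lemma}\label{lem:stable}
Let $\ue=(\eps_1,\dots,\eps_N)$ be any stable decomposition of $\beta$. Then:
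\begin{enumerate}
\item the stable factors of a general $R\in X$ have dimensions $\eps_1,\dots,\eps_N$; in particular,
$\ue$ is unique up to order;
\item $\Face(\ue)=\Face$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variety $Z$ attached to $\ue$, the pairs whose flag has stable quotients form a nonempty open set. Its
image contains a dense open subset of $X$. The Jordan--H\"older theorem gives the first assertion.

The face $\Face(\ue)$ contains $\sigma$, so it contains $\Face$. By (\ref{eq:cone}), $\Face$ is cut out in
$\Sigma(Q,\beta)$ by the $\Hcal(\alpha)$ with $\alpha\into\beta$ and $\sigma(\alpha)=0$. Such an $\alpha$ is
the dimension of a semistable subrepresentation of a general $R$, so it is a sum of some of the $\eps_\nu$. Hence
$\Face(\ue)\subset\Face$.
\end{proof}

\para
Let $\delta_1,\dots,\delta_r$ be the distinct terms of a stable decomposition of $\beta$, and let
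$m_1,\dots,m_r$ be their multiplicities.

\begin{prop}\label{prop:exist}
The $\delta_j$ can be numbered so that
$$
\langle\delta_i,\delta_j\rangle=0\quad\mbox{and}\quad\langle\delta_j,\delta_i\rangle\leq0
\qquad\mbox{for }i<j.
$$
Then $m_1\delta_1\pplus\cdots\pplus m_r\delta_r$ is a well covering decomposition of $\beta$ into rational Schur
roots, and its face is $\Face$.
\end{prop}

\begin{proof}
Let $S$ and $T$ be stable of dimensions $\delta_i\neq\delta_j$. They are nonisomorphic simple objects, so
$\Hom(S,T)=0$ and
\begin{equation}\label{eq:ext}
\langle\delta_i,\delta_j\rangle=-\dim\Ext^1(S,T)\leq0.
\end{equation}
Take a stable decomposition $\ue$ of $\beta$ satisfying (\ref{eq:tail}), and number the $\delta_j$ in the order of their
{\it last} occurrences in $\ue$. Let $i<r$, and let $\eps_\nu$ be the last occurrence of $\delta_i$. The vectors
occurring after it are exactly the $\delta_j$ with $j>i$. By (\ref{eq:tail}) and (\ref{eq:dim}),
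$$
\langle\delta_i,\ \eps_{\nu+1}+\cdots+\eps_N\rangle\geq0.
$$
With (\ref{eq:ext}), this forces $\langle\delta_i,\delta_j\rangle=0$ for all $j>i$.

\medskip
Now let $Z$, $\eta$ and $C$ be attached to $m_1\delta_1\pplus\cdots\pplus m_r\delta_r$. By (\ref{eq:dim}),
$\dim Z=\dim X$. Let $Y\subset X$ be the set of semistable representations whose stable factors have
dimensions $\eps_1,\dots,\eps_N$. It contains a dense open set by Lemma~\ref{lem:stable}. It also meets $C$, as
one sees by taking a direct sum of stable representations. We show that the fiber of $\eta$ over each
point of $Y$ is a single point.

Let $Z'\subset Z$ be the set of pairs $(R,U_\bullet)$ such that each $U_j/U_{j-1}$ has a flag of type
$(\delta_j,\dots,\delta_j)$. It is closed, being the image of a variety of finer flags under a proper map.
Consider a Jordan--H\"older series of some $R\in Y$. If a factor of dimension $\delta_i$ lies just above a factor
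of dimension $\delta_j$ with $i<j$, their extension splits by (\ref{eq:ext}), and we can exchange them. So the
series can be sorted, which shows that $Y\subset\eta(Z')$. Since $Z$ is irreducible of dimension $\dim X$, it follows that
$Z'=Z$.

Let $U_\bullet$ be any flag in the fiber over $R\in Y$. As $Z'=Z$, it can be refined to a chain of length
$N$ whose quotients have dimensions $\delta_1,\dots,\delta_1,\dots,\delta_r,\dots,\delta_r$. This is a chain of
subobjects in the semistable category, where $R$ has length $N$. So it is a Jordan--H\"older series. If
$U'_\bullet$ is a second flag in the fiber, $U_j$ and $R/U'_j$ therefore have no common stable factor. The map
$U_j\to R/U'_j$ is then zero, and $U_j=U'_j$.

Thus $\eta$ is generically bijective, hence birational. By Zariski's main theorem, it is an isomorphism over an open
set containing $Y$. So the decomposition is well covering.

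\medskip
Its face is $\Face(\ue)=\Face$. Finally, a stable representation $S$ of dimension $\delta_j$ is
$\tau$-stable for all $\tau\in\Hcal(\delta_j)$ close to $\sigma$. For these $\tau$, the representation
$S^{\oplus m_j}$ is $\tau$-semistable. Hence $m_j\delta_j$ is a rational Schur root.
\end{proof}

\subsection{Uniqueness}

\para
Keep the numbering of Proposition~\ref{prop:exist}. Let $\ub=(\beta_1,\dots,\beta_s)$ be any well covering
decomposition into rational Schur roots with $\Face(\ub)=\Face$. By Lemma~\ref{lem:face} and
Paragraph~\ref{par:stable}, each $\beta_i$ has a stable decomposition. Their concatenation is dominant, so it is a stable
decomposition of $\beta$. From now on, $\ue=(\eps_1,\dots,\eps_N)$ denotes this concatenation. Let $m_{ij}\in\NN$ be the number of
occurrences of $\delta_j$ in the decomposition of $\beta_i$. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:M}
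\beta_i=\sum_jm_{ij}\delta_j\qquad\mbox{and}\qquad\sum_im_{ij}=m_j.
\end{equation}
By Propositions~\ref{prop:wc} and~\ref{prop:exist}, both $r$ and $s$ equal the codimension of $\Face$, and the $\beta_i$ are
linearly independent. So $M=(m_{ij})$ is an invertible square matrix.

\begin{lemma}\label{lem:private}
If $\langle\beta_k,\beta_k\rangle\leq0$, then some column of $M$ has its only nonzero entry in row $k$.
\end{lemma}

\begin{proof}
The hypothesis means that $\dim\GL(\beta_k)\leq\dim\Rep(Q,\beta_k)$. Since the scalars act trivially, there is no
dense orbit. So there is a nonconstant invariant rational function $f_k$ on $\Rep(Q,\beta_k)$. Apply
Lemma~\ref{lem:extend} with weight $0$ and with $f_i=1$ for $i\neq k$. We get semi-invariants $p$ and $q$ of the same
weight $\tau\in\Face$. The function $h=p/q$ is regular, $G$-invariant and nonconstant on $X_q=\{q\neq0\}$.
On $C\cap X_q$, it depends only on the $k$-th block: for $R,R'\in C$ with the same $k$-th block, the identity
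$p(R)q(R')=p(R')q(R)$ holds generically, hence always.

Split each $V_i$ according to the stable decomposition of $\beta_i$. This gives $V=W_1\oplus\cdots\oplus W_N$ with
$\dim W_\nu=\eps_\nu$, and a space of block diagonal representations
$$
D=\prod_\nu\Rep(Q,\eps_\nu)\subset C.
$$
Since $\ue$ is dominant, any $R\in X$ is conjugate to a representation $R'$ which preserves all the
$W_1\oplus\cdots\oplus W_\nu$. Let $\lambda(t)$ act by $t^{-\nu}$ on $W_\nu$. As $t\to0$, the point $\lambda(t)R'$ tends to
a point of $D$. By Lemma~\ref{lem:stable}, $\tau(\eps_\nu)=0$ for all $\nu$, so $p$ and $q$ are invariant under
$\lambda(t)$. They therefore take the same values at $R$ and at this limit. Hence $h$ is nonconstant on
$D\cap X_q$.

So the rational function $h(S_1\oplus\cdots\oplus S_N)$ on $D$ depends on at least one variable $S_\nu$. If
$\eps_\mu=\eps_\nu$, an element of $G$ exchanges $W_\mu$ and $W_\nu$, so the function depends on $S_\mu$ too. But it
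depends only on the variables whose block lies in $V_k$. Thus all the occurrences of the vector $\eps_\nu$
belong to the decomposition of $\beta_k$.
\end{proof}

\para
The sign condition enters only in the next statement.

\begin{prop}\label{prop:unique}
Assume moreover that $\langle\beta_i,\beta_k\rangle\leq0$ for all $i\neq k$. Then
$\{\beta_1,\dots,\beta_s\}=\{m_1\delta_1,\dots,m_s\delta_s\}$.
\end{prop}

\begin{proof}
The matrices $E=(\langle\delta_j,\delta_l\rangle)$ and $MEM^T=(\langle\beta_i,\beta_k\rangle)$ are lower
triangular, by Propositions~\ref{prop:exist} and~\ref{prop:wc}. Let $J$ be the diagonal matrix with $J_{jj}=1$ if
column $j$ of $M$ has exactly one nonzero entry, and $J_{jj}=0$ otherwise. Then $MJM^T$ is diagonal and nonnegative.
By Lemma~\ref{lem:private}, its $k$-th diagonal entry is positive whenever $\langle\beta_k,\beta_k\rangle\leq0$.
So, for $c$ large enough,
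$$
B=M(E+cJ)M^T
$$
is lower triangular, with positive entries on the diagonal and nonpositive entries below it.

Write $B=\Delta(I-A)$, where $\Delta$ is the diagonal part of $B$. The matrix $A$ is nilpotent with nonnegative
entries. So $B^{-1}=(I+A+A^2+\cdots)\Delta^{-1}$ has nonnegative entries and a positive diagonal. Now
$$
M^TB^{-1}M=(E+cJ)^{-1}
$$
is lower triangular. For $j<l$, this says that
$$
\sum_{i,k}m_{ij}\,(B^{-1})_{ik}\,m_{kl}=0.
$$
All the terms are nonnegative, and those with $i=k$ give $m_{ij}m_{il}=0$. So each row of $M$ has at most one
nonzero entry. Being invertible, $M$ has exactly one nonzero entry in each row and each column. We conclude by
(\ref{eq:M}).
\end{proof}

\subsection{The theorem of Derksen and Weyman}

\para
As in \cite{Res09}, let $\Wcal_s(\beta)$ be the collection of the sets $\{\beta_1,\dots,\beta_s\}$ that come from a well
covering decomposition of $\beta$ into $s$ rational Schur roots. Let $\Wcal_s^-(\beta)\subset\Wcal_s(\beta)$ be defined by the sign
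condition
$$
\langle\beta_i,\beta_j\rangle\leq0\qquad\mbox{for all }i\neq j.
$$

\begin{theo}\label{th:main}
Let $s$ be a positive integer. Every element of $\Wcal_s(\beta)$ consists of $s$ linearly independent vectors, and
$$
\begin{array}{cccl}
\Theta\ :&\Wcal_s(\beta)&\longrightarrow&\{\mbox{faces of }\Sigma(Q,\beta)\mbox{ of codimension }s\}\\[2pt]
&\{\beta_1,\dots,\beta_s\}&\longmapsto&\Hcal(\beta_1)\cap\cdots\cap\Hcal(\beta_s)\cap\Sigma(Q,\beta)
\end{array}
$$
is a well defined surjective map. Its restriction to $\Wcal_s^-(\beta)$ is a bijection.
\end{theo}

\begin{proof}
Lemma~\ref{lem:face} and Proposition~\ref{prop:wc} give the linear independence and show that $\Theta$ is well
defined. Let $\Face$ be a face of codimension $s$, and choose $\sigma$ in its relative interior. By
Proposition~\ref{prop:exist}, the set $\{m_1\delta_1,\dots,m_r\delta_r\}$ belongs to $\Wcal^-_r(\beta)$ and has face $\Face$.
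In particular, $r=s$. By Proposition~\ref{prop:unique}, it is the only element of $\Wcal_s^-(\beta)$ with face $\Face$.
\end{proof}

\para\label{par:example}
{\bf The sign condition cannot be dropped.}
Let $Q$ be the quiver $1\to2$ and let $\beta=(1,2)$. A representation is a vector $v\in\CC^2$. The semi-invariants
are constant, so $\Sigma(Q,\beta)=\{0\}$. Consider
$$
\beta=(0,2)\pplus(1,0)\qquad\mbox{and}\qquad\beta=(1,1)\pplus(0,1).
$$
For the first decomposition, $\eta$ is an isomorphism. For the second, a flag is a line containing $v$. So $\eta$ is
the blow-up of the origin of $\CC^2$, and $C$ is a line. Both decompositions are therefore well covering. Their four
terms are rational Schur roots, since $\Sigma(Q,(1,1))$ is a half-line and the other three cones are lines. We obtain
two elements of $\Wcal_2(\beta)$ with the same face $\{0\}$. The second one is not in $\Wcal_2^-(\beta)$, because
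$\langle(0,1),(1,1)\rangle=1$.

The step of \cite{Res09} that fails in this example is the claim that a point in the relative interior of the face lies in the
relative interior of every $\Sigma(Q,\beta_i)$.

\begin{remark}
Let $\alpha\circ\gamma$ be the number of $\alpha$-dimensional subrepresentations of a general representation of
dimension $\alpha+\gamma$, taken to be $0$ when there are infinitely many. According to \cite{Res08}, as recalled in
\cite[Proposition~3]{Res09}, $\ub$ is well covering exactly when $\beta_i\circ\beta_j=1$ for all $i<j$.
Derksen and Weyman use this numerical language, and they record the roots $\delta_j$ and the multiplicities $m_j$
separately. We neither use nor reprove the translation between the two languages.
\end{remark}

\begin{thebibliography}{Mum99}

\bibitem[DW00]{DW00}
H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson
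coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem[DW11]{DW11}
H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier
\textbf{61} (2011), 1061--1131; arXiv:math/0608288.

\bibitem[Fei19]{Fei19}
J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, arXiv:1911.10513.

\bibitem[Kin94]{Kin94}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford
Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[Mum99]{Mum99}
D.~Mumford, \emph{The red book of varieties and schemes}, 2nd ed., Lecture Notes in Math. 1358,
Springer, 1999.

\bibitem[Res08]{Res08}
N.~Ressayre, \emph{Multiplicative formulas in cohomology of $G/P$ and in quiver representations},
arXiv:0812.2122.

\bibitem[Res09]{Res09}
N.~Ressayre, \emph{GIT-cones and quivers}, arXiv:0903.1202.

\bibitem[Res10]{Res10}
N.~Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math.
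\textbf{180} (2010), 389--441.

\bibitem[Rin76]{Rin76}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976),
269--302.

\bibitem[Ros56]{Ros56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956),
401--443.

\bibitem[Sch92]{Sch92}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65}
(1992), 46--64.

\bibitem[Shm07]{Shm07}
D.~A. Shmelkin, \emph{Some algorithms for semi-invariants of quivers}, arXiv:0708.4189.

\end{thebibliography}

\end{document}
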